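\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\g{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\ff{\mathfrak{f}}
\def\W{\mathcal{W}}
\def\Dim{{\operatorname{Dim}}}
\def\Exp{{\operatorname{Exp}}}
\def\ad{{\operatorname{ad}}}

\begin{document}

\title{Growth of finitely generated Lie algebras with a polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth functions of finitely generated Lie algebras satisfying a polynomial identity, over an arbitrary field. Up to equivalence, the unbounded ones are exactly the increasing submultiplicative functions which have finite level in Petrogradsky's hierarchy, and each of them is the growth function of a solvable Lie algebra. In particular, the hierarchy is complete for Lie PI-algebras: an identity of degree $m$ forces level at most $m$.
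\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\g$ be a Lie algebra over a field $F$, generated by a finite dimensional subspace $V$. Its growth function is
$$\gamma_\g(n)=\dim_F\left(V^{[1]}+\cdots+V^{[n]}\right),$$
where $V^{[i]}$ denotes the span of the Lie products of $i$ elements of $V$. A change of $V$ replaces $\gamma_\g$ by an equivalent function, in the sense recalled in Section \ref{sec:growth}.

The inverse problem of growth asks which functions occur in a given class of algebras. For associative algebras it was solved by Bell and Zelmanov \cite{BZ}. For Lie algebras, Greenfeld \cite{Gsimple} realized every increasing submultiplicative function with $f(n)\sim nf(n)$ by a simple Lie algebra. More recently \cite{Gnew}, he realized every increasing polynomially bounded function by some Lie algebra, and showed that not all increasing subexponential functions occur.

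The main application in \cite{Gsimple} concerns Petrogradsky's hierarchy \cite{P96}. Write $\ln^{(k)}$ and $\exp^{(k)}$ for the $k$-fold iterates of $\ln$ and $\exp$, and for $\alpha>0$ put
$$\Phi^2_\alpha(n)=n^\alpha,\qquad \Phi^3_\alpha(n)=\exp\left(n^{\frac{\alpha}{\alpha+1}}\right),\qquad \Phi^q_\alpha(n)=\exp\left(\frac{n}{(\ln^{(q-3)}n)^{1/\alpha}}\right)\quad (q\geq 4).$$
The \emph{$q$-dimension} of $f$ is
$$\Dim^q f=\inf\{\alpha\ |\ f(n)\leq\Phi^q_\alpha(n)\text{ for } n\gg1\}.$$
We say that $f$ has \emph{level at most $q$} if $\Dim^qf<\infty$, and \emph{finite level} if this holds for some $q$.

This hierarchy comes from Lie algebras with identities. Finitely generated associative PI-algebras have polynomial growth, by Shirshov's height theorem, but Lie PI-algebras need not. Lichtman \cite{Licht} proved that finitely generated solvable Lie algebras have subexponential growth. Petrogradsky \cite{P96} found that the free solvable Lie algebra of rank $k\geq 2$ and derived length $q\geq2$ has $q$-dimension $k$, so all levels are needed. He also introduced a parallel scale for codimension growth, and proved that it is complete, in the sense that every nontrivial identity bounds the codimensions at some finite level \cite{P97}. See \cite{Psurvey} for a survey of the two scales. We know of no earlier proof that the scale for ordinary growth is complete as well.

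We prove that it is, and we solve the inverse problem for Lie PI-algebras.

\begin{thm}\label{thm:main}
Let $F$ be any field and let $f:\mathbb{N}\rightarrow\mathbb{N}$ be non-decreasing and unbounded. The following are equivalent:
\begin{enumerate}
\item $f\sim\gamma_\g$ for a finitely generated Lie $F$-algebra $\g$ satisfying a nontrivial polynomial identity;
\item $f\sim\gamma_\g$ for a finitely generated solvable Lie $F$-algebra $\g$;
\item $f$ has finite level and is equivalent to an increasing submultiplicative function.
\end{enumerate}
\end{thm}

Both the restriction and the realization are quantitative.

\begin{thm}\label{thm:upper}
Let $\g$ be a finitely generated Lie algebra satisfying a nontrivial identity of degree $m\geq3$. Then there is $C>0$ such that, for $n\gg1$,
$$\gamma_\g(n)\leq \exp\left(C\sqrt n\right)\ \text{ if } m=3,\qquad \gamma_\g(n)\leq\exp\left(\frac{Cn}{(\ln^{(m-3)}n)^{1/(m-2)}}\right)\ \text{ if } m\geq4.$$
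In particular $\Dim^m\gamma_\g\leq m-2$, whatever the number of generators.
\end{thm}

\begin{thm}\label{thm:real}
Let $q\geq2$ and let $f:\mathbb{N}\rightarrow\mathbb{N}$ be an increasing submultiplicative function of level at most $q$. Then there is a graded solvable Lie algebra $\g$, with $q+1$ generators and derived length at most $q+1$, such that $\gamma_\g\sim f$.
\end{thm}

The bound on the derived length is best possible for every $q$ (Proposition \ref{prop:sharp}). No regularity is required of $f$, which may oscillate between linear growth and any finite level. The case $q=2$ gives the realization theorem of \cite{Gnew} within derived length three. We also obtain solvable examples for the two problems of Petrogradsky which were answered in \cite{Gsimple}.

The proofs have three ingredients:
\begin{itemize}
\item A count of standard monomials, in the manner of Macaulay, which shows that the growth of a Lie algebra is submultiplicative up to equivalence.
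\item An encoding of a Lyndon word by references to its own prefixes. It is built on a lemma of Duval \cite{Duval} and resembles Lempel--Ziv compression. The use of an identity to exclude monotone products of words goes back to Shirshov, and underlies the codimension estimates for Lie algebras as well. The encoding deals with the repetitions that appear when the alphabet is finite.
\item Iterated semidirect products with induced modules, in which all generators but one occur sparsely. Sparse words were used to prescribe growth in \cite{BZ,Gnew}. Here sparseness is imposed through a bigrading, which keeps the derived length bounded.
\end{itemize}

\section{Growth of Lie algebras}\label{sec:growth}

The field $F$ is arbitrary throughout. We write $f\preceq g$ if $f(n)\leq Cg(Cn)$ for some $C$ and all $n$, and $f\sim g$ if $f\preceq g\preceq f$. Equivalent functions have the same $q$-dimensions. \emph{Increasing} means strictly increasing, so an increasing function $\mathbb{N}\rightarrow\mathbb{N}$ satisfies $f(n)\geq n$. \emph{Submultiplicative} means $f(a+b)\leq f(a)f(b)$. We often use the elementary inequality
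\begin{equation}\label{eq:elem}
n\leq (3r)^{n/r}\qquad (1\leq r\leq n).
\end{equation}

The graded Lie algebra associated with the filtration of $\g$ by length is generated in degree one. It has the same growth function as $\g$, and satisfies all multilinear identities of $\g$. If $\g$ is infinite dimensional then $\gamma_\g$ is increasing.

\begin{lem}\label{lem:submult}
Let $f:\mathbb{N}\rightarrow\mathbb{N}$ be increasing, and suppose that for some $c\in\mathbb{N}$,
\begin{equation}\label{eq:quasi}
f(n)\leq f(3r)^{cn/r}\qquad\text{for all } 1\leq r\leq n.
\end{equation}
Then $f$ is equivalent to an increasing submultiplicative function.
\end{lem}

\begin{proof}
Let $g(n)$ be the minimum of $\prod_i f(3cn_i)$ over all tuples of positive integers with $\sum_i n_i\geq n$. Then $g$ is non-decreasing and submultiplicative, and $g(n)\leq f(3cn)$.

Every such product is at least $f(n)$. This is clear if $cn_i\geq n$ for some $i$. Otherwise, \eqref{eq:quasi} with $r=cn_i$ gives $f(3cn_i)\geq f(n)^{n_i/n}$ for all $i$. Hence $g\sim f$. The function $g(n)+n$ is increasing, submultiplicative and equivalent to $f$.
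\end{proof}

\begin{prop}\label{prop:submult}
The growth function $\gamma$ of a finitely generated, infinite dimensional Lie algebra $\g$ satisfies \eqref{eq:quasi} with $c=4$. Hence it is equivalent to an increasing submultiplicative function.
\end{prop}

\begin{proof}
We may assume that $\g$ is graded and generated by $\g_1$. Fix $r$, and put $J=\g_{\geq r}$ and $M=J/[J,J]$. Then $M$ is a $\g/J$-module generated by the image of a basis $u_1,u_2,\dots$ of $\g_r$. Let $z_1,\dots,z_p$ be a homogeneous basis of $\g/J$; these elements have degree less than $r$.

Order the expressions $z^au_i$, $a\in\mathbb{Z}_{\geq0}^p$, first by $\sum_j a_j$, then lexicographically by $a$, and then by $i$. Call $z^au_i$ \emph{standard} if its value in $M$ is not a linear combination of the values of smaller expressions. The standard expressions form a homogeneous basis of $M$. If $z^bu_i$ is not standard and $b\leq a$ coordinatewise, then applying $z^{a-b}$ and reordering by the Poincar\'e--Birkhoff--Witt theorem shows that $z^au_i$ is not standard either.

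Let $z^au_i$ be standard of degree at most $kr$. We can write $a=b_1+\cdots+b_k$ with each $z^{b_j}$ of degree less than $2r$. Each $z^{b_j}u_i$ is then standard of degree less than $3r$. Therefore
$$\dim_F M_{\leq kr}\leq\gamma(3r)^k.$$

Homogeneous lifts of the standard expressions generate $J$. So $J_{\leq n}$ is spanned by left-normed products of such lifts, of degrees $d_1,\dots,d_l\geq r$ with $\sum_j d_j\leq n$. The numbers $k_j=\lceil d_j/r\rceil$ have sum at most $\kappa=\lfloor 2n/r\rfloor$. There are $2^\kappa-1$ tuples of positive integers with sum at most $\kappa$, and each accounts for at most $\gamma(3r)^\kappa$ products. Adding $\dim_F\g/J\leq\gamma(3r)$, we get
$$\gamma(n)\leq(2\gamma(3r))^\kappa\leq\gamma(3r)^{4n/r}.\qedhere$$
\end{proof}

We bound growth by means of generating functions. For a series $H(t)=\sum_{n\geq1}h_nt^n$ with non-negative coefficients, put
$$\Exp[H](t)=\prod_{n\geq1}(1-t^n)^{-h_n}=\exp\Big(\sum_{j\geq1}\frac{H(t^j)}{j}\Big).$$
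If $H$ is the Hilbert series of a graded Lie algebra, then $\Exp[H]$ is the Hilbert series of its enveloping algebra. For $k,\alpha\in\mathbb{N}$, say that a function on $(0,1)$ has \emph{type $(k,\alpha)$} if it is bounded by $\exp^{(k)}(C(1-t)^{-\alpha})$ for some $C>0$.

\begin{lem}\label{lem:types}
\begin{enumerate}
\item Type $(k,\alpha)$ is preserved under multiplication by constants and by $(1-t)^{-\beta}$, $0\leq\beta\leq\alpha$.
\item If $h_n=O(n^{\alpha-1})$ then $\Exp[H]$ has type $(1,\alpha)$.
\item If $H$ has type $(k,\alpha)$ then $\Exp[H]$ has type $(k+1,\alpha)$.
\item Let $q\geq3$ and let $H$ have type $(q-2,\alpha)$. Then for some $C$ and all $n\gg1$,
$$h_1+\cdots+h_n\leq\Phi^q_\alpha(n)^C.$$
In particular, these partial sums have $q$-dimension at most $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This follows from $\exp^{(k)}(a+b)\geq e^b\exp^{(k)}(a)$ for $a,b\geq0$.

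(2) The series $H$ is dominated coefficientwise by $Ct(1-t)^{-\alpha}$ for some $C$. Since $1-t^j\geq jt^j(1-t)$, we have $H(t^j)\leq Cj^{-1}(1-t)^{-\alpha}$. Divide by $j$ and sum.

(3) We have $H(t^j)\leq t^{j-1}H(t)$, so $\ln\Exp[H](t)\leq H(t)/(1-t)$. Now apply (1).

(4) Let $H(t)\leq\exp^{(q-2)}(C_0(1-t)^{-\alpha})$. For $0<\varepsilon\leq\frac12$,
$$h_1+\cdots+h_n\leq e^{2\varepsilon n}H(1-\varepsilon).$$
If $q=3$, take $\varepsilon=n^{-1/(\alpha+1)}$. If $q\geq4$, take $\varepsilon=(C_0/\ln^{(q-3)}\sqrt n)^{1/\alpha}$, for which $H(1-\varepsilon)\leq e^{\sqrt n}$.
\end{proof}

\section{Combinatorics of Lyndon words}\label{sec:words}

An \emph{alphabet} is a totally ordered set $Z$ whose letters carry positive integer weights, with finitely many letters of each weight. The weight $\|w\|$ of a word is the sum of the weights of its letters. For a set $S$ of words we write $S(t)=\sum_{w\in S}t^{\|w\|}$.

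Words are ordered lexicographically, a proper prefix being smaller than the word itself. A \emph{Lyndon word} is a non-empty word which is smaller than each of its non-empty proper suffixes. We use two classical facts \cite[Chapter~5]{Lothaire}:
\begin{enumerate}
\item[(L1)] If $u<v$ are Lyndon words, then $uv$ is a Lyndon word and $uv<vu$.
\item[(L2)] Every word is, in a unique way, a non-increasing product of Lyndon words.
\end{enumerate}

An \emph{$h$-chain} is a word $z_1\cdots z_h$ where $z_1<\cdots<z_h$ are Lyndon words. Applying (L1) from right to left shows that a chain is a Lyndon word. Let $\W_h(Z)$ be the set of Lyndon words over $Z$ of which no prefix, proper or not, is an $(h+1)$-chain.

For a Lyndon word $w$, put
$$\Pi(w)=\{pc\ |\ c\in Z,\text{ and } pb\text{ is a prefix of } w\text{ for some letter } b<c\}.$$
Here $p$ may be empty. The next lemma is essentially due to Duval \cite{Duval}; we include the short proof.

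\begin{lem}\label{lem:parse}
Let $w$ be a Lyndon word.
\begin{enumerate}
\item Every $\pi\in\Pi(w)$ is a Lyndon word, and is greater than every prefix of $w$.
\item If $u$ is a Lyndon prefix of $w$, then $w=u\pi_1\cdots\pi_l$ with $l\geq0$, where each $\pi_i$ lies in $\Pi(w)$ and each $u\pi_1\cdots\pi_i$ is a Lyndon word.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\pi=pc$, where $pb$ is a prefix of $w$ and $b<c$. A prefix of $w$ is either a prefix of $p$ or begins with $pb$, so it is smaller than $\pi$.

A non-empty proper suffix of $\pi$ has the form $p'c$, where $p'$ is a suffix of $p$ shorter than $p$. Let $y$ be the prefix of $p$ having the same length as $p'c$. Some proper suffix of $w$ begins with $p'b$, and this suffix is greater than $w$. Hence $p'c>p'b\geq y$, and so $p'c>\pi$.

(2) Suppose $w=uv$ with $v$ non-empty. Then $v>w$, so $v$ begins with some $\pi_1\in\Pi(w)$. By (1) and (L1), $u\pi_1$ is a Lyndon prefix of $w$. Now repeat.
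\end{proof}

In particular, every Lyndon word other than a letter is a $2$-chain, so $\W_1(Z)=Z$.

Define a new alphabet $Z'=\mathbb{Z}_{\geq0}\times Z$ by setting $\|(\ell,c)\|=\ell+\|c\|$ and
$$(\ell,c)<(\ell',c')\iff \ell>\ell',\ \text{ or }\ \ell=\ell'\text{ and } c<c'.$$
Thus $Z'(t)=Z(t)/(1-t)$. The letter $(\ell,c)$ will stand for the instruction `copy the prefix of weight $\ell$, and then write $c$'. The point of the following proof is that the order of the words produced by these instructions does not depend on the word being copied.

\begin{prop}\label{prop:code}
For $h\geq2$ and $0<t<1$,
$$\W_h(Z)(t)\leq Z(t)\cdot\Exp[\W_{h-1}(Z')](t).$$
\end{prop}

\begin{proof}
Let $w\in\W_h(Z)$ have first letter $a$. Write $w=a\pi_1\cdots\pi_l$ as in Lemma \ref{lem:parse}, with $\pi_i=p_ic_i$, and put
$$\hat w=(\|p_1\|,c_1)\cdots(\|p_l\|,c_l).$$
This is a word over $Z'$, and $\|w\|=\|a\|+\|\hat w\|$.

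The pair $(a,\hat w)$ determines $w$. Indeed, suppose that $u=a\pi_1\cdots\pi_{i-1}$ is known. Both $p_i$ and $up_i$ are prefixes of $w$, so $p_i$ is a prefix of $uuu\cdots$. It is therefore determined by its weight.

Let $Y\subseteq Z'$ be the set of letters occurring in $\hat w$. Since a prefix of $w$ is determined by its weight, the rule $(\|p_i\|,c_i)\mapsto p_ic_i$ defines a monoid homomorphism $\varphi:Y^*\rightarrow Z^*$. We claim that if $y<y'$ in $Y$, then $\varphi(y)<\varphi(y')$ and neither word is a prefix of the other. Write $\varphi(y)=pc$ and $\varphi(y')=p'c'$. Either $p=p'$ and $c<c'$, or $p'$ is a proper prefix of $p$. In the second case $p$ begins with $p'b'$ for a letter $b'<c'$. This proves the claim.

It follows that $\varphi$ is strictly order preserving on $Y^*$. It also takes Lyndon words to Lyndon words. For letters this is Lemma \ref{lem:parse}(1). A longer Lyndon word is a $2$-chain, so the general case follows by induction and (L1).

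Suppose that $\hat w=yz_1\cdots z_hy'$, where $z_1<\cdots<z_h$ are Lyndon words over $Y$. Then $u=a\varphi(y)$ is a Lyndon prefix of $w$. Moreover $u<\varphi(z_1)$, since $\varphi(z_1)$ begins with an element of $\Pi(w)$. So $u\varphi(z_1)\cdots\varphi(z_h)$ is an $(h+1)$-chain and a prefix of $w$, a contradiction.

Thus no factor of $\hat w$ is an $h$-chain. By (L2), $\hat w$ is a non-increasing product of elements of $\W_{h-1}(Z')$. The generating function of such products is $\Exp[\W_{h-1}(Z')]$.
\end{proof}

\begin{cor}\label{cor:count}
If $Z$ consists of $d$ letters of weight one and $m\geq3$, then $\W_{m-1}(Z)(t)$ has type $(m-2,m-2)$.
\end{cor}

\begin{proof}
Let $Z^{(0)}=Z$ and $Z^{(j+1)}=(Z^{(j)})'$, so that $Z^{(j)}(t)=dt(1-t)^{-j}$. For $1\leq h\leq m-1$, let $H_h(t)=\W_h(Z^{(m-1-h)})(t)$. Then $H_1(t)=dt(1-t)^{-(m-2)}$, and Proposition \ref{prop:code} gives
$$H_{h+1}(t)\leq d(1-t)^{-(m-2)}\,\Exp[H_h](t).$$
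By Lemma \ref{lem:types} and induction, $H_{h+1}$ has type $(h,m-2)$.
\end{proof}

\section{Growth of Lie PI-algebras}\label{sec:pi}

Let $\ff$ be the free Lie algebra on an ordered set $Z$ of $d$ letters, viewed inside the free associative algebra. The \emph{leading word} of a nonzero homogeneous polynomial is the smallest word occurring in it. The algebra $\ff$ has a homogeneous basis $\{P_w\}$, indexed by the Lyndon words, in which $P_w$ has leading word $w$ \cite[Chapter~5]{Lothaire}.

Let $T$ be a homogeneous ideal of $\ff$. Call a Lyndon word \emph{reducible} if it is the leading word of an element of $T$. Then $\dim_F(\ff/T)_n$ is the number of irreducible Lyndon words of length $n$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Linearize the identity and, if necessary, bracket it with new variables. This gives a nonzero multilinear identity of $\g$ of degree exactly $m$. Its associative expansion is
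$$\psi=\sum_{\sigma\in S_m}\alpha_\sigma X_{\sigma(1)}\cdots X_{\sigma(m)},$$
and after renaming the variables we may assume $\alpha_{\mathrm{id}}\neq0$. Let $\g$ have $d$ generators, and let $T$ be the ideal of $\ff$ generated by the values of $\psi$. It is homogeneous, and $\g$ is a quotient of $\ff/T$.

Every $m$-chain $z_1\cdots z_m$ is reducible. Indeed, the leading word of the product $P_{z_{\sigma(1)}}\cdots P_{z_{\sigma(m)}}$ is $z_{\sigma(1)}\cdots z_{\sigma(m)}$. By (L1), interchanging two adjacent factors which are out of order makes this word strictly smaller. So $z_1\cdots z_m$ is the leading word of $\psi(P_{z_1},\dots,P_{z_m})\in T$.

Next, let $u<\pi$ be Lyndon words and suppose that $u$ is the leading word of $g\in T$. By (L1), $u\pi$ is the leading word of $[g,P_\pi]\in T$. By Lemma \ref{lem:parse}, it follows that a Lyndon word having a reducible Lyndon prefix is itself reducible.

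Hence all irreducible Lyndon words lie in $\W_{m-1}(Z)$. By Corollary \ref{cor:count}, the Hilbert series of $\ff/T$ has type $(m-2,m-2)$. Lemma \ref{lem:types}(4), with $q=m$ and $\alpha=m-2$, completes the proof.
\end{proof}

\section{Growth of solvable Lie algebras}\label{sec:solv}

Fix $q\geq2$. In this section $\ff$ is the free Lie algebra on $x,e_1,\dots,e_q$. We give $x$ bidegree $(1,0)$ and each $e_i$ bidegree $(0,1)$. An element of bidegree $(a,b)$ has degree $a+b$.

Let $s\geq3$ be an integer. A bigraded Lie algebra $\fa$ is, as a vector space, the direct sum of two subalgebras:
$$\fa^+=\bigoplus_{a\geq sb}\fa_{(a,b)},\qquad \fa^-=\bigoplus_{a<sb}\fa_{(a,b)}.$$
Define $\fa_0=Fx$ and, for $1\leq j\leq q$,
$$\fa_j=\fa_{j-1}\ltimes N_j,\qquad N_j=U(\fa_{j-1})/U(\fa_{j-1})\fa_{j-1}^-.$$
Here $N_j$ is an abelian ideal. Its generator, the class of $1$, is denoted by $e_j$ and is placed in bidegree $(0,1)$. By the Poincar\'e--Birkhoff--Witt theorem, $u\mapsto ue_j$ is a linear isomorphism $U(\fa_{j-1}^+)\rightarrow N_j$.

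Put $\fa(s)=\fa_q$. This is a bigraded quotient of $\ff$, solvable of derived length at most $q+1$. By construction,
\begin{equation}\label{eq:sparse}
\fa(s)_{(a,b)}=0\quad\text{whenever}\quad a<s(b-1).
\end{equation}
The next two lemmas show that $\fa(s)$ grows linearly up to degree $s$, and then, over a very long range, exponentially at a rate proportional to
$$\lambda(s)=\frac{\ln s}{s}.$$

\begin{lem}\label{lem:sparseup}
Let $B(r,s)$ be the sum of the dimensions of the components $\ff_{(a,b)}$ with $a+b\leq r$ and $a\geq s(b-1)$. Then $B(r,s)\leq1+qr$ if $r\leq s$, and in general
$$B(r,s)\leq 1+qr+\exp\big((q+3)r\lambda(s)\big).$$
\end{lem}

\begin{proof}
The components with $b\leq1$ are spanned by $x$ and the elements $(\ad x)^ae_i$, so they contribute at most $1+qr$. Components with $b\geq2$ occur only if $r>s$, and then $b\leq1+r/s\leq2r/s$. The number of associative words of a given length $l\leq r$ containing at most $2r/s$ letters other than $x$ is at most
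$$s^{2r/s}(1+q/s)^l\leq s^{(q+2)r/s}.$$
There are $r\leq s^{r/s}$ possible lengths.
\end{proof}

\begin{lem}\label{lem:sparselow}
For all sufficiently large $s$ and all integers $k$ with $1\leq k\leq\exp^{(q-2)}(s^{1/3})$,
$$\dim_F\fa(s)_{\leq4^qsk}\geq s^{2^{1-q}k}.$$
\end{lem}

\begin{proof}
Put $K_1=1$ and $K_{j+1}=\lfloor s^{2^{-j}K_j}\rfloor$. For large $s$ we have $K_2\geq s^{1/3}$, and $K_{j+1}\geq e^{K_j}$ for $2\leq j<q$. Hence $K_q\geq\exp^{(q-2)}(s^{1/3})$, and it suffices to show by induction on $j$ that
$$\dim_F(\fa_j^+)_{\leq4^jsk}\geq s^{2^{1-j}k}\qquad(1\leq k\leq K_j).$$
For $j=1$, use the elements $x^ie_1$ with $s\leq i<2s$.

Assume the claim for $j$, and let $k\leq K_{j+1}$. If $k\leq K_j$, it suffices to note that $\fa_j^+\subseteq\fa_{j+1}^+$. So suppose $k>K_j$. There are $W=\lceil s^{2^{1-j}K_j}\rceil$ linearly independent bihomogeneous elements in $\fa_j^+$ of degree at most $4^jsK_j$. Put $l=\lceil k/K_j\rceil$. Then
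$$k\leq lK_j\leq2k,\qquad l\leq k\leq\sqrt W.$$
Let $u\in U(\fa_j^+)$ run over the ordered products of $l$ distinct elements among these $W$. Since $U(\fa_j^+)$ is a domain containing $x$, the elements $x^sue_{j+1}$ are linearly independent. They lie in $\fa_{j+1}^+$ and have degree at most
$$s+1+l\cdot4^jsK_j\leq4^{j+1}sk.$$
Their number is $\binom{W}{l}\geq(W/l)^l\geq W^{l/2}\geq s^{2^{-j}k}$.
\end{proof}

We now glue finite dimensional quotients of these algebras, one for each doubling of $f$.

\begin{proof}[Proof of Theorem \ref{thm:real}]
Since $f$ is increasing and submultiplicative, $f(1)\geq2$. Put
$$h(n)=\min_{r\leq n}\frac{\ln f(r)}{r}.$$
This function is positive and non-increasing. For $r\leq n$ we have $f(n)\leq f(r)^{\lceil n/r\rceil}\leq f(r)^{2n/r}$, so
$$\frac{\ln f(n)}{2n}\leq h(n)\leq\frac{\ln f(n)}{n}.$$
For $n\geq3$, let $\sigma(n)$ be the least integer $s\geq3$ with $(q+3)\lambda(s)\leq h(n)$, and let $s(n)=\min\{n,\sigma(n)\}$. Then $s(n)$ is non-decreasing, and Lemma \ref{lem:sparseup} gives
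\begin{equation}\label{eq:B}
B(n,s(n))\leq1+qn+f(n).
\end{equation}

We claim that there is $K\in\mathbb{N}$ such that
\begin{equation}\label{eq:enough}
\dim_F\fa(s(n))_{\leq Kn}\geq f(n)\qquad\text{for } n\gg1.
\end{equation}
Write $s=s(n)$. Either $s=n$, or $1/s\leq\lambda(s)\leq h(n)$. In both cases
\begin{equation}\label{eq:s}
s\geq\frac{n}{\ln f(n)}.
\end{equation}
As $f$ has finite level, $\ln f(n)=o(n)$, so $s\rightarrow\infty$. For large $n$ we thus have $3\leq s-1<\sigma(n)$. Therefore $h(n)<(q+3)\lambda(s-1)\leq2(q+3)\lambda(s)$, and
$$\ln f(n)\leq4(q+3)n\lambda(s).$$
Take $k=\lceil2^{q-1}\ln f(n)/\ln s\rceil$. Then
$$s^{2^{1-q}k}\geq f(n),\qquad sk\leq\big(2^{q+1}(q+3)+1\big)n,\qquad k\leq2^q\ln f(n).$$
So \eqref{eq:enough} will follow from Lemma \ref{lem:sparselow} once we check that
$$2^q\ln f(n)\leq\exp^{(q-2)}(s^{1/3})\qquad\text{for } n\gg1.$$
If $q=2$ then $\ln f(n)=O(\ln n)$, and this follows from \eqref{eq:s}. If $q\geq3$, then \eqref{eq:s} and $\Dim^qf<\infty$ give $s\geq(\ln^{(q-3)}n)^\delta$ for some $\delta>0$ and all large $n$. Hence $\exp(s^{1/3})\geq\ln^{(q-3)}n$, and so $\exp^{(q-2)}(s^{1/3})\geq n\geq2^q\ln f(n)$ for large $n$. This proves \eqref{eq:enough}.

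Let $n_j$ be the least $n$ with $f(n)\geq2^j$, and fix $j_0$ such that $n_{j_0}\geq 3$ and \eqref{eq:enough} holds for all $n\geq n_{j_0}$. For $j\geq j_0$, let $D$ be the least degree with $\dim_F\fa(s(n_j))_{\leq D}\geq2^j$. Then $D\leq Kn_j$. Factor out all components of degree greater than $D$, together with a suitable subspace of the component of degree $D$. We obtain a graded quotient $\fb_j$ of $\fa(s(n_j))$ which has dimension exactly $2^j$ and is concentrated in degrees at most $Kn_j$.

Let $\g$ be the image of $\ff$ in $\prod_{j\geq j_0}\fb_j$. It is graded, is generated by $q+1$ elements of degree one, and has derived length at most $q+1$.

For large $r$, put $j=\lfloor\log_2f(r)\rfloor$. Then $n_j\leq r$ and $\g$ maps onto $\fb_j$, so
$$\gamma_\g(Kr)\geq2^j>f(r)/2.$$

For the upper bound, let $r\geq3$ and split the factors $\fb_j$ into two groups. If $n_j\leq r$ then $2^j\leq f(r)$, so these factors have total dimension at most $2f(r)$. If $n_j>r$ then $s(n_j)\geq s(r)$. By \eqref{eq:sparse}, every component $\ff_{(a,b)}$ with $a<s(r)(b-1)$ vanishes in all factors of this second group. Hence the image of $\ff_{\leq r}$ in their product has dimension at most $B(r,s(r))$. By \eqref{eq:B},
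$$\gamma_\g(r)\leq3f(r)+1+qr\leq(q+4)f(r).$$
Thus $\gamma_\g\sim f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (1). Assume (1). Then $\g$ is infinite dimensional, and we may take its identity to be of degree at least three. So (3) follows from Theorem \ref{thm:upper} and Proposition \ref{prop:submult}. Finally, (3) implies (2) by Theorem \ref{thm:real}.
\end{proof}

\section{Remarks and applications}\label{sec:apps}

We begin with the polynomial range, where it is known \cite{Gnew} that every increasing function occurs.

\begin{cor}
Every increasing, polynomially bounded function is equivalent to the growth function of a $3$-generated solvable Lie algebra of derived length at most three.
\end{cor}

\begin{proof}
If $f(n)\leq n^c$ for $n\geq2$, then \eqref{eq:elem} gives \eqref{eq:quasi}. Apply Lemma \ref{lem:submult} and Theorem \ref{thm:real} with $q=2$.
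\end{proof}

Petrogradsky asked for Lie algebras with prescribed fractional $q$-dimensions, and for Lie algebras whose growth falls between two consecutive levels. These are the questions treated in \cite{Gsimple} by means of simple algebras. Solvable algebras suffice for both.

\begin{cor}
\begin{enumerate}
\item For all $q\geq3$ and $\sigma>0$, there is a finitely generated solvable Lie algebra of derived length at most $q+1$ whose growth is equivalent to $\Phi^q_\sigma$.
\item For all $q\geq2$, there is a finitely generated solvable Lie algebra $\g$ with $\Dim^q\gamma_\g=\infty$ and $\Dim^{q+1}\gamma_\g=0$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), let $\phi=\Phi^q_\sigma$. For (2), let $\phi(n)=n^{\ln n}$ if $q=2$, and
$$\phi(n)=\exp\Big(n\exp\Big(-\sqrt{\ln^{(q-2)}n}\Big)\Big)\qquad\text{if } q\geq3.$$
These functions have the required dimensions. In each case there is $n_0$ beyond which $\phi$ increases, $\phi(n)\geq n$, and $n^{-1}\ln\phi(n)$ decreases. So $f(n)=n+\lceil\phi(\max\{n,n_0\})\rceil$ is equivalent to $\phi$ and satisfies \eqref{eq:quasi} for some $c$. Apply Lemma \ref{lem:submult} and Theorem \ref{thm:real}.
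\end{proof}

The upper bound passes to enveloping algebras.

\begin{cor}
If a finitely generated Lie algebra $\g$ satisfies a nontrivial identity of degree $m\geq3$, then $\Dim^{m+1}\gamma_{U(\g)}\leq m-2$.
\end{cor}

\begin{proof}
In the notation of Section \ref{sec:pi}, $U(\g)$ is a quotient of $U(\ff/T)$. The Hilbert series of the latter has type $(m-1,m-2)$ by Lemma \ref{lem:types}(3). Now use Lemma \ref{lem:types}(4).
\end{proof}

Finitely generated solvable Lie algebras of derived length $q$ have level at most $q$ \cite{P96}. One might therefore hope to replace $q+1$ by $q$ in Theorem \ref{thm:real}. This is impossible.

\begin{prop}\label{prop:sharp}
For every $q\geq2$ there is an increasing submultiplicative function of level at most $q$ which is not equivalent to the growth function of any solvable Lie algebra of derived length at most $q$.
\end{prop}

\begin{proof}
Let $\g$ be a graded Lie algebra generated by $d$ elements of degree one, and let $H_j$ be the Hilbert series of $\g/\g^{(j)}$, where $\g^{(j)}$ is the derived series. Since $\g^{(1)}/\g^{(2)}$ is a finitely generated graded module over a polynomial ring, the coefficients of $H_2$ are eventually given by a polynomial. So metabelian Lie algebras have integral $2$-dimension. For $q=2$ we may thus take an increasing submultiplicative function equivalent to $n^{3/2}$, as provided by Lemma \ref{lem:submult}.

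Let $q\geq3$. Suppose that $\g^{(q)}=0$ and that $\gamma_\g(n)=O(n)$ along an infinite sequence of values of $n$. We claim that $\Dim^q\gamma_\g\leq1$. The coefficients of $H_2$ are now bounded. Write $\g/\g^{(j)}=\ff/R$ with $\ff$ free of rank $d$. Then $\g^{(j)}/\g^{(j+1)}$ is a quotient of $R/[R,R]$. By the Magnus embedding (see \cite{Bahturin}), $R/[R,R]$ is a graded submodule of the free $U(\ff/R)$-module on $d$ generators of degree one. Hence
$$H_{j+1}(t)\leq H_j(t)+d\,\Exp[H_j](t)\leq(d+1)\Exp[H_j](t).$$
By Lemma \ref{lem:types}, $H_q$ has type $(q-2,1)$, and the claim follows.

By Lemma \ref{lem:submult}, it remains to find an increasing function $f$ which satisfies \eqref{eq:quasi}, has $\Dim^qf=2$, and is $O(n)$ along an infinite sequence. Let $\Phi=\Phi^q_2$. Choose $N_1$ so large that for $n\geq N_1$ the function $\Phi$ increases, $\Phi(n)>n$, and $n^{-1}\ln\Phi(n)$ decreases. Given $N_i$, let $M_i$ be the least integer greater than $N_i$ with $\Phi(M_i)\leq\exp(\lambda(N_i)M_i)$, and choose an integer $N_{i+1}>\Phi(M_i)$. Put $g_i(n)=0$ for $n<N_i$, and
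$$g_i(n)=\min\{\exp(\lambda(N_i)n),\Phi(M_i)\}\quad\text{for } n\geq N_i.$$
Finally, let $f(n)=n+\lceil\max_ig_i(n)\rceil$.

We have $g_i(n)\leq\Phi(n)$ for $n\geq N_i$, with equality at $M_i$, so $\Dim^qf=2$. Also $f(N_i-1)\leq2N_i$ for all $i$. Let $r\leq n$. If $N_i\leq3r$ then $g_i(n)\leq g_i(3r)^{n/r}$. If $N_i>3r$ then $\lambda(N_i)\leq\lambda(3r)$, so $g_i(n)\leq(3r)^{n/r}$. Together with \eqref{eq:elem}, this gives
$$f(n)\leq3f(3r)^{n/r}\leq f(3r)^{2n/r}.\qedhere$$
\end{proof}

One quantitative question remains open. Let $q(m)$ be the least $q$ such that every finitely generated Lie algebra with a nontrivial identity of degree $m$ has level at most $q$. Theorem \ref{thm:upper} gives $q(m)\leq m$. The free solvable algebras of derived length $q$ satisfy an identity of degree $2^q$, so $q(m)\geq\lfloor\log_2m\rfloor$ for $m\geq4$. We have not determined the order of magnitude of $q(m)$.

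\begin{thebibliography}{99}

\bibitem{Bahturin}
Yu.~A.~Bahturin, \textit{Identical relations in Lie algebras}, VNU Science Press, Utrecht (1987).

\bibitem{BZ}
J.~P.~Bell, E.~Zelmanov, \textit{On the growth of algebras, semigroups, and hereditary languages}, Invent.~Math.~224 (2021), 683--697.

\bibitem{Duval}
J.-P.~Duval, \textit{Factorizing words over an ordered alphabet}, J.~Algorithms 4 (1983), 363--381.

\bibitem{Gsimple}
B.~Greenfeld, \textit{Growth of finitely generated simple Lie algebras}, arXiv:2006.14504.

\bibitem{Gnew}
B.~Greenfeld, \textit{On the growth of Lie algebras and Jordan algebras}, arXiv:2609.12852.

\bibitem{Licht}
A.~I.~Lichtman, \textit{Growth in enveloping algebras}, Israel J.~Math.~47 (1984), 296--304.

\bibitem{Lothaire}
M.~Lothaire, \textit{Combinatorics on words}, Cambridge University Press (1997).

\bibitem{P96}
V.~M.~Petrogradsky, \textit{Intermediate growth in Lie algebras and their enveloping algebras}, J.~Algebra 179 (1996), 459--482.

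\bibitem{P97}
V.~M.~Petrogradsky, \textit{Growth of polynilpotent varieties of Lie algebras and rapidly growing entire functions}, Sb.~Math.~188 (1997), 913--931.

\bibitem{Psurvey}
V.~M.~Petrogradsky, \textit{Schreier's type formulae and two scales for growth of Lie algebras and groups}, arXiv:2202.01939.

\end{thebibliography}

\end{document}
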